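\documentclass{article}

\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\RH}{\mathcal{RH}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
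\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}

\title{The Integral Chow Rings of Hyperelliptic Prym Pairs\\ via Finite Stabilizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Cela and Landi determined the integral Chow ring of the stack $\RH_g^n$ of hyperelliptic Prym pairs when $n=1$, and when $g$ is odd and $n\le (g-1)/2$. We give a short proof of these results. The relations come from vanishing Euler classes, and restriction to cyclic groups and Klein four-groups of automorphisms shows that there are no others.
\end{abstract}

\tableofcontents

\section{Introduction}

A Prym pair is a smooth curve with a point of order two on its Jacobian. For a hyperelliptic curve, such a point amounts to a partition of the branch points into two non-empty sets of even size. The moduli of hyperelliptic Prym pairs are therefore governed by pairs of binary forms.

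Integral Chow rings of quotient stacks were defined by Edidin and Graham \cite{EG98}. For the stack $\cH_g$ of hyperelliptic curves, the ring was found by Vistoli in genus two \cite{Vis98}, by Edidin and Fulghesu in even genus \cite{EF09}, and by Fulghesu and Viviani \cite{FV11} and Di Lorenzo \cite{DL21} in odd genus. Prym pairs of genus two were treated by Cela and Iribar L\'opez \cite{CIL24}, and hyperelliptic Prym pairs of higher genus by Cela and Landi \cite{CL1,CL2,CL3}. Here we reprove the presentations and all the Chow ring computations announced in \cite{CL1}.

The method of \cite{CL1} is to cover a discriminant locus by a Chow envelope and to control the pushforward from each piece. Only the first pieces give new relations, and the main difficulty is to show that the others do not. This uses $\GL_3$-counterparts, torus-equivariant cycles, an induction on three parameters, and the results of \cite{EF09,DL21} on the discriminant of a single form.

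We do not study cycles on the discriminant at all. A few nowhere vanishing sections show that the expected relations hold, so the expected ring surjects onto the Chow ring. A finite group $H$ of automorphisms of a point gives a homomorphism from the Chow ring to $\CH^*(BH)$. We exhibit very symmetric binary forms for which these homomorphisms are jointly injective on the expected ring, and this finishes the proof. Apart from the formal properties of equivariant Chow rings, we use only the ring $\CH^*(B\PGL_2)$, the Arsie--Vistoli presentation of $\cH_g$, and the classical description of the $2$-torsion of a hyperelliptic Jacobian.

\subsection*{Convention}

Throughout, $g\ge2$ and the ground field $k$ is algebraically closed. Its characteristic is $0$ or greater than $2g$; in statements about $\cD_{2a,2b}$, it is $0$ or greater than $2\max(a,b)$. This is slightly weaker than the bound $2g+2$ that \cite{CL1} imposes for the sake of its envelopes. Projective bundles parametrize lines.

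\subsection{Prym Pairs}

\begin{definition}
The stack $\RH_g$ parametrizes families $C\to S$ of smooth hyperelliptic curves of genus $g$ with a nowhere zero section $\eta$ of $\Pic_{C/S}[2]$. It is a finite \'etale cover of $\cH_g$.
\end{definition}

In \cite{CL1} one starts from line bundles $\eta$ with a trivialization of $\eta^{\otimes2}$, leaves the isomorphisms of line bundles out of the morphisms, and stackifies. The result is the same: \'etale locally on $S$, every section of $\Pic_{C/S}[2]$ comes from such data, uniquely up to isomorphism.

Let $q\colon C\to\PP^1$ be a hyperelliptic curve over an algebraically closed field of characteristic not $2$. To a set $e$ of $2n$ Weierstrass points, associate $\eta_e=q^*\cO(n)\otimes\cO_C(-e)$.

\begin{lemma}[{\cite[Ch.~IIIa, \S2]{Mum84}, \cite[Lemma 4.3]{Ver13}}]\label{lem:torsion}
The map $e\mapsto\eta_e$ induces a bijection from the sets of Weierstrass points of even size, taken up to complement, to $\Pic(C)[2]$.
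\end{lemma}

For $1\le n<(g+1)/2$, we write $\RH_g^n\subseteq\RH_g$ for the open and closed substack on which $\eta=\eta_e$ with $|e|=2n$.

\subsection{Results}

\begin{notation}
Let $V$ and $\chi$ be the standard representations of $\GL_2$ and $\Gm$, and let $X,Y$ be the coordinates on $V$. The space $W_j=\Sym^{2j}V^\vee\otimes(\det V)^j$ of forms of degree $2j$ is a representation of $\PGL_2$. Put $G=\GL_2$ for $g$ even and $G=\Gm\times\PGL_2$ for $g$ odd. The stabilizer $G_0\subset G$ of $\{0,\infty\}\subset\PP^1=\PP(V)$ is $(\Gm\times\Gm)\rtimes\mu_2$ in the first case and $\Gm\times(\Gm\rtimes\mu_2)$ in the second. Let $\Gamma$ be the sign of its action on $\{0,\infty\}$. We set
\[
\beta_i=c_i(V),\qquad c_i=c_i(W_1),\qquad t=c_1(\chi),\qquad \gamma=c_1(\Gamma).
\]
\end{notation}

These are the generators used in \cite{CL1}, and the four theorems below are due to Cela and Landi. In the first two, $\Delta$ is the set of forms $f$ for which $XYf$ is not squarefree.

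\subsubsection{Case $g$ even and $n=1$}

\begin{theorem}\label{thm:even}
For $g$ even, $\RH_g^1\cong[(\Sym^{2g}V^\vee\otimes(\det V)^{g-1}\otimes\Gamma\smallsetminus\Delta)/G_0]$, and
\[
\CH^*(\RH_g^1)=\frac{\Z[\beta_1,\beta_2,\gamma]}{(2\beta_1,\ 2\gamma,\ 4g\beta_2,\ \gamma(\beta_1+\gamma),\ \beta_1(\beta_1+\gamma))}.
\]
\end{theorem}

\subsubsection{Case $g$ odd and $n=1$}

\begin{theorem}\label{thm:odd1}
For $g$ odd, $\RH_g^1\cong[(W_g\otimes\chi^{-2}\otimes\Gamma\smallsetminus\Delta)/G_0]$, and
\[
\CH^*(\RH_g^1)=\frac{\Z[c_2,t,\gamma]}{(2\gamma,\ 4t,\ \gamma^2+gc_2)}.
\]
\end{theorem}

\subsubsection{Case $g$ odd and $1<n<(g+1)/2$}

For $a,b\ge1$, let $U_{a,b}\subset\PP(W_a)\times\PP(W_b)$ be the open set of pairs $([f_1],[f_2])$ with $f_1f_2$ squarefree. Then
\[
\cD_{2a,2b}=[U_{a,b}/\PGL_2]
\]
is the stack of smooth curves of genus zero with two disjoint \'etale divisors of degrees $2a$ and $2b$. Let $x$ and $y$ be the equivariant hyperplane classes of the two factors. They are called $\xi_{2a}$ and $\xi_{2b}$ in \cite{CL1}.

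\begin{theorem}\label{thm:D}
Assume that $a,b>1$, or that $ab$ is odd. Then $\CH^*(\cD_{2a,2b})=\Z[c_2,c_3,x,y]/I_{a,b}$, where $I_{a,b}$ is generated by
\begin{align}
&2c_3,\tag{R0}\\
&2(2a-1)x,\qquad 2(2b-1)y,\qquad 2bx+2ay,\tag{R1}\\
&2x^2-2a(a-1)c_2,\qquad 2y^2-2b(b-1)c_2,\qquad 2xy-2abc_2,\tag{R2}\\
&(2a-1)(2b-1)xy+b(2b-1)x^2+a(2a-1)y^2+ab(a+b-1)c_2,\tag{R3}\\
&xy(x+y)+c_2\bigl(b(b+1)x+a(a+1)y\bigr)-abc_3,\tag{R4}\\
&x^4+c_2x^2+c_3x+3a^2(a-1)^2c_2^2,\qquad y^4+c_2y^2+c_3y+3b^2(b-1)^2c_2^2,\tag{R5}\\
&x^2y^2-c_2\bigl(b(b-1)x^2+a(a-1)y^2+(2a-1)(2b-1)xy\bigr)\notag\\
&\qquad\qquad+c_3(bx+ay)+a^2b^2c_2^2-ab(a+b-1)c_2^2.\tag{R6}
\end{align}
Relation \textup{(R6)} follows from the others. If $ab$ is odd, \textup{(R0)--(R4)} already generate $I_{a,b}$.
\end{theorem}

The statement in \cite[\S1.2.3]{CL1} has $abc_2^2$ in place of the term $a^2b^2c_2^2$ of (R6). This is a misprint: the computation in \cite[\S5.2]{CL1} gives (R6) as written here, and the printed relation can fail (Remark~\ref{rem:misprint}).

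\begin{theorem}\label{thm:odd}
Let $g$ be odd and $1<n<(g+1)/2$. Then
\[
\CH^*(\RH_g^n)=\frac{\Z[c_2,c_3,x,y,t]}{I_{n,g+1-n}+(x+y+2t)}.
\]
Moreover, for these $n$ and also for $n=1$, the stack $\RH_g^n$ is the quotient by $\Gm\times G$ of the set of pairs with squarefree product in $(W_n\otimes\psi^{-1})\oplus(W_{g+1-n}\otimes\psi\otimes\chi^{-2})$. Here $\psi$ is the standard character of the additional $\Gm$.
\end{theorem}

The presentations are obtained in \S\ref{sec:pres}. The rings are computed in \S\ref{sec:even} for even genus and in \S\ref{sec:odd} for odd genus.

\subsection{Acknowledgment of earlier ideas}

Testing classes on automorphism groups goes back to Mumford's computation of $\Pic(\mathcal M_{1,1})$ \cite{Mum65}, and detection on abelian subgroups is familiar in equivariant cohomology from the work of Quillen \cite{Qui71}. Larson \cite{Lar21} and Bishop \cite{Bis26} use test families to rule out further relations in integral Chow rings. The closest precedent is in \cite[\S5.2]{CL1} itself, where the last case of the induction is settled at a point fixed by a Klein four-group. Our observation is that restrictions of this kind can replace the whole envelope argument.

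Obtaining relations from jet bundles is standard. Bundles on the symmetric square of a conic, like those of Lemma~\ref{lem:five}, are used for binary octics in \cite{Bis26}. The polynomial \eqref{eq:euler} occurs in \cite[\S3.4]{CL1} as the class of one of the torus-invariant subvarieties of \cite{DL21}, and the product of two such polynomials is expanded in \cite[\S5.2]{CL1}. We derive it from the Whitney formula.

\section{Presentations}\label{sec:pres}

Let $U$ be the set of squarefree forms in $\Sym^{2g+2}V^\vee\otimes(\det V)^g$ if $g$ is even, and in $W_{g+1}\otimes\chi^{-2}$ if $g$ is odd. By \cite[Corollary 4.7]{AV04}, sending $F$ to the curve $Z^2=F(X,Y)$ gives an isomorphism $[U/G]\cong\cH_g$. Fix $1\le n<(g+1)/2$, put $a=n$ and $b=g+1-n$, and let
\[
\widetilde U=\{(F,[f_1],[f_2])\in U\times U_{a,b}\ :\ [F]=[f_1f_2]\}.
\]

\begin{proposition}\label{prop:pres}
We have $\RH_g^n\cong[\widetilde U/G]$.
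\end{proposition}

\begin{proof}
Multiplication $\PP(W_a)\times\PP(W_b)\to\PP(W_{g+1})$ is finite, and it is \'etale over the squarefree forms. So $[\widetilde U/G]$ is the finite \'etale cover of $\cH_g$ that parametrizes curves with a set $e$ of $2n$ Weierstrass points. The section $\eta_e$ of $\Pic_{C/S}[2]$ defines a morphism $[\widetilde U/G]\to\RH_g$ of finite \'etale covers of $\cH_g$. It is injective on geometric fibers by Lemma~\ref{lem:torsion}, since $2n<g+1$. Hence it is an open and closed immersion, and its image is $\RH_g^n$ by definition.
\end{proof}

\begin{proof}[Proof of the presentations in Theorems \ref{thm:even}, \ref{thm:odd1} and \ref{thm:odd}]
Let $n=1$. The group $G$ acts transitively on the squarefree points $[f_1]\in\PP(W_1)$, and the stabilizer of $[XY]$ is $G_0$. So $[\widetilde U/G]$ is the quotient by $G_0$ of the set of forms $F=XYf$ in $U$. The line spanned by $XY$ is the character $\Gamma$ in $W_1$, and the character $(\det V)^{-1}\otimes\Gamma$ in $\Sym^2V^\vee$. This gives the stated actions on $f$.

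For Theorem~\ref{thm:odd}, the map $(f_1,f_2)\mapsto(f_1f_2,[f_1],[f_2])$ is a $G$-equivariant torsor over $\widetilde U$ under the additional $\Gm$.
\end{proof}

\section{Preliminary computational lemmas}

\subsection{Chow rings of classifying stacks}\label{sec:facts}

We use the formal properties of Chow rings of smooth quotient stacks \cite{EG98}: homotopy invariance, excision, the projective bundle formula, and $\CH^*(\cX\times B\Gm)=\CH^*(\cX)[t]$. In particular, the complement of the zero section in a line bundle $L$ on $\cX$ has Chow ring $\CH^*(\cX)/(c_1(L))$. This gives
\[
\CH^*(B\mu_N)=\Z[u]/(Nu),\qquad \CH^*(B(\mu_2\times\mu_2))\otimes\F_2=\F_2[u_1,u_2].
\]
We also have $\CH^*(B\GL_2)=\Z[\beta_1,\beta_2]$ and, by \cite{Pan98,MRV06} applied to $\mathrm{SO}_3\cong\PGL_2$,
\[
\CH^*(B\PGL_2)=\Z[c_2,c_3]/(2c_3).
\]
The matrix $\diag(\zeta,1)$ multiplies $X^iY^{2j-i}\in W_j$ by $\zeta^{j-i}$. So $c_2$ restricts to $-u^2$ in the Chow ring $\Z[u]$ of this torus, and the restriction is injective in degrees at most two. Comparing weights, we get
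\begin{equation}\label{eq:W}
c_1(W_j)=0,\qquad c_2(W_j)=(1^2+\dots+j^2)\,c_2.
\end{equation}

\subsection{Vanishing Euler classes}

Let $\pi\colon\cP\to\cX$ be a family of smooth curves of genus zero over a smooth quotient stack. Let $T$ be its relative tangent bundle and $\tau=c_1(T)$. Call a pair $(L,L')$ of line bundles on $\cP$ \emph{free} if some extension of $L$ by $L'$ has a nowhere vanishing section. In that case $c_1(L)c_1(L')=0$.

\begin{lemma}\label{lem:free}
Let $s_1,s_2$ be sections of line bundles $L_1,L_2$ whose zero schemes are disjoint and \'etale over $\cX$. Then the pairs $(L_1,L_2)$, $(L_1,L_1\otimes T^{-1})$ and $(L_2,L_2\otimes T^{-1})$ are free.
\end{lemma}

\begin{proof}
The section $(s_1,s_2)$ of $L_1\oplus L_2$ vanishes nowhere. The bundle of relative first jets of $L_i$ is an extension of $L_i$ by $L_i\otimes T^{-1}$. The jet of $s_i$ vanishes nowhere, because $s_i$ has simple zeros on each fiber.
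\end{proof}

\begin{lemma}\label{lem:five}
Let $a,b\ge0$ be any integers, and let $M,M'$ be line bundles on $\cX$ with first Chern classes $x,y$. If the pair $(T^a\otimes\pi^*M,\ T^b\otimes\pi^*M')$ is free, then the following classes vanish in $\CH^*(\cX)$:
\begin{align*}
r_1&=2bx+2ay,\\
r_2&=2xy-2abc_2,\\
r_3&=(2a-1)(2b-1)xy+b(2b-1)x^2+a(2a-1)y^2+ab(a+b-1)c_2,\\
r_4&=(2a-1)x\bigl(y^2-b(b-1)c_2\bigr)+(2b-1)y\bigl(x^2-a(a-1)c_2\bigr)-abc_3,\\
r_5&=(x^2+a^2c_2)(y^2+b^2c_2)+c_3(bx+ay).
\end{align*}
Here $c_2$ and $c_3$ are pulled back along the map $\cX\to B\PGL_2$ that classifies $\cP$.
\end{lemma}

\begin{proof}
Since $T_{\PP(V)}=\cO(2)\otimes\det V$, we have $\pi_*T^j=W_j$ for $j\ge0$. The filtration of $\pi^*W_1$ by order of vanishing has quotients $T,\cO,T^{-1}$, so $\tau^2=-c_2$. Therefore
\[
0=(x+a\tau)(y+b\tau)=(xy-abc_2)+(bx+ay)\tau .
\]
As $\pi_*1=0$ and $\pi_*\tau=2$, this class pushes forward to $r_1$, and its product with $\tau$ pushes forward to $r_2$.

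For the other three classes, we replace points of $\cP$ by divisors of degree two. These are parametrized by the projective bundle $\cQ=\PP(W_1)$ over $\cX$. With $h=c_1(\cO_{\cQ}(1))$, the ring $\CH^*(\cQ)$ has basis $1,h,h^2$ over $\CH^*(\cX)$, and $h^3=-c_2h-c_3$. The universal divisor $\mathcal Z\subset\cP\times_{\cX}\cQ$ is cut out by a section of $T\boxtimes\cO(1)$, and it is finite and flat of degree two over $\cQ$.

For a vector bundle $E$ on $\cP$, let $E^{[2]}$ be the bundle obtained by pulling back to $\mathcal Z$ and pushing forward to $\cQ$. Its fiber at a divisor $D$ is $H^0(E|_D)$. This operation is exact, and it takes nowhere vanishing sections to nowhere vanishing sections. Hence every free pair $(L,L')$ satisfies
\begin{equation}\label{eq:product}
c_2(L^{[2]})\,c_2(L'^{[2]})=0 .
\end{equation}

For $a\ge1$, the ideal sequence of $\mathcal Z$ gives
\[
0\to W_{a-1}\otimes\cO(-1)\to W_a\otimes\cO\to(T^a)^{[2]}\to0 .
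\]
By \eqref{eq:W}, the total Chern class of $(T^a)^{[2]}$ agrees with $(1+a^2c_2)(1-h)^{1-2a}$ up to degree two. This also holds for $a=0$, where $R^1\pi_*T^{-1}=\cO$ and the ideal sequence gives $0\to\cO\to\cO^{[2]}\to\cO(-1)\to0$. Twisting by $M$, we find
\begin{equation}\label{eq:euler}
c_2\bigl((T^a\otimes\pi^*M)^{[2]}\bigr)=(x^2+a^2c_2)+(2a-1)xh+a(2a-1)h^2 .
\end{equation}
Put $a'=2a-1$, $b'=2b-1$, $A=x^2+a^2c_2$ and $B=y^2+b^2c_2$. Then \eqref{eq:product} reads
\[
AB+(a'xB+b'yA)h+(aa'B+a'b'xy+bb'A)h^2+a'b'(bx+ay)h^3+aba'b'h^4=0 .
\]
Substituting $h^3=-c_2h-c_3$ and $h^4=-c_2h^2-c_3h$, and using $2c_3=0$, we obtain $r_5+r_4h+r_3h^2=0$.
\end{proof}

\subsection{Points with finite stabilizers}

If a subgroup $H\subset\PGL_2$ fixes $([f_1],[f_2])\in U_{a,b}$, restriction to this point is a graded ring homomorphism $\CH^*(\cD_{2a,2b})\to\CH^*(BH)$. It sends $-x$ and $-y$ to the first Chern classes of the characters by which $H$ acts on $f_1$ and $f_2$. We need two kinds of fixed points.

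\begin{lemma}\label{lem:cyclic}
Let $i,j\ge0$ with $i+j\le2$, and let $N\geq 1$ divide both $2a-i$ and $2b-j$. Then $\mu_N=\{\diag(\zeta,1):\zeta^N=1\}$ fixes a point of $U_{a,b}$ at which $c_2\mapsto-u^2$ and, if $i=1$, $x\mapsto au$.
\end{lemma}

\begin{proof}
Choose monomials $\ell_1,\ell_2$ of degrees $i,j$ whose product divides $XY$, with $\ell_1=X$ if $i=1$. The forms
\[
f_1=\ell_1\,(X^{2a-i}+\lambda_1Y^{2a-i}),\qquad f_2=\ell_2\,(X^{2b-j}+\lambda_2Y^{2b-j})
\]
are eigenvectors of $\mu_N$. By our assumption on the characteristic, $f_1f_2$ is squarefree for general $\lambda_1,\lambda_2\in k$. If $i=1$, then $f_1$ contains the monomial $X^{2a}$, which has weight $-a$.
\end{proof}

Let $K\cong\mu_2\times\mu_2$ be the subgroup of $\PGL_2$ generated by $(X,Y)\mapsto(-X,Y)$ and $(X,Y)\mapsto(Y,X)$. It acts on the basis
\[
q_1=XY,\qquad q_2=X^2+Y^2,\qquad q_3=X^2-Y^2
\]
of $W_1$ by its three non-trivial characters. Their first Chern classes in $\CH^*(BK)\otimes\F_2=\F_2[u_1,u_2]$ are $u_1$, $u_2$ and $u_3=u_1+u_2$.

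\begin{lemma}\label{lem:klein}
\begin{enumerate}
\item[\textup{(i)}] Let $J,J'\subseteq\{1,2,3\}$ be disjoint, with $a-|J|$ and $b-|J'|$ even and non-negative. Then $K$ fixes a point of $U_{a,b}$ at which $x\mapsto\sum_{i\in J}u_i$ and $y\mapsto\sum_{i\in J'}u_i$.
\item[\textup{(ii)}] Restriction embeds $\F_2[c_2,c_3]$ in $\F_2[u_1,u_2]$, and $u_1,u_1^2,u_1^3$ are linearly independent over this subring.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The quartics $q_2^2-\lambda q_1^2\in W_2$ with $\lambda\ne0,4$ are $K$-invariant, squarefree, pairwise coprime, and coprime to the squarefree form $q_1q_2q_3$. Multiply $\prod_{i\in J}q_i$ and $\prod_{i\in J'}q_i$ by distinct quartics of this kind until the degrees are $2a$ and $2b$.

(ii) The $u_i$ are the roots of $z^3+c_2z+c_3$. So $\F_2[u_1,u_2]$ is integral over the subring generated by the images of $c_2$ and $c_3$, and these images must be algebraically independent. The subring is fixed by all permutations of $u_1,u_2,u_3$. A polynomial over it that vanishes at $u_1$ thus has three distinct roots, so it is zero if its degree is at most two.
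\end{proof}

\section{The integral Chow ring for $g$ even and $n=1$}\label{sec:even}

\begin{proof}[Proof of Theorem \ref{thm:even}]
Put $\delta=\beta_1+\gamma$. The ring in the statement is
\[
R=\Z[\beta_2,\gamma,\delta]/(2\gamma,\ 2\delta,\ \gamma\delta,\ \delta^2,\ 4g\beta_2).
\]

\emph{Generators.} The stack $BG_0$ is open in $[\PP(W_1)/\GL_2]$, and $\cO(-1)$ restricts to $\Gamma$ on it. The stack $\RH_g^1$ is open in a vector bundle over $BG_0$. So $\beta_1,\beta_2,\gamma$ generate $\CH^*(\RH_g^1)$. Also $2\gamma=0$, as $\Gamma^2$ is trivial.

\emph{Relations.} Let $h$ be the hyperplane class of $\cP=\PP(V)$ over $\RH_g^1$. Then $1,h$ is a basis of $\CH^*(\cP)$ over $\CH^*(\RH_g^1)$, with $h^2=-\beta_1h-\beta_2$ and $\tau=2h+\beta_1$. The forms $XY$ and $f$ are sections of line bundles with first Chern classes
\[
d_1=2h+\delta,\qquad d_2=2gh+(g-1)\delta,
\]
where we used that $g-1$ is odd. By Lemma~\ref{lem:free},
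\[
0=d_1(d_1-\tau)=\gamma\delta,\qquad 0=d_1d_2=-2\beta_1h+(g-1)\delta^2-4g\beta_2 .
\]
Hence $2\beta_1=2\delta=0$ and $\delta^2=4g\beta_2$. The third pair in Lemma~\ref{lem:free} now gives
\[
0=d_2(d_2-\tau)=(2gh+\delta)\bigl((2g-2)h+\gamma\bigr)=-4g(g-1)\beta_2=\delta^2 .
\]
So $R$ surjects onto $\CH^*(\RH_g^1)$.

\emph{Injectivity.} An element of $R$ can be written as
\[
\rho=A(\beta_2)+\delta B(\beta_2)+\gamma\, C(\gamma,\beta_2),
\]
where the non-constant coefficients of $A$ lie in $\{0,\dots,4g-1\}$ and all coefficients of $B$ and $C$ lie in $\{0,1\}$. Suppose that $\rho$ vanishes in $\CH^*(\RH_g^1)$. We restrict it to two subgroups of $G_0$ that fix $f=X^{2g}+Y^{2g}$.

The first is $\mu_{4g}=\{\diag(\zeta,\zeta^{2g-1}):\zeta^{4g}=1\}$. It fixes $f$, because it acts on each of $X^{2g}$, $Y^{2g}$ and $(\det V)^{g-1}$ by the sign $\zeta^{2g}$. Here $\gamma\mapsto0$, $\delta\mapsto2gu$ and $\beta_2\mapsto(2g-1)u^2$ in $\Z[u]/(4gu)$, and $2g-1$ is prime to $4g$. The terms of even degree give $A=0$, and those of odd degree give $B=0$.

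The second is the Klein four-group generated by $-1$ and the exchange of $X$ and $Y$. On it $\Gamma=\det V$, so $(\det V)^{g-1}\otimes\Gamma$ is trivial and $f$ is fixed. The two characters in $V$ generate its character group. Thus $\gamma\mapsto u_1+u_2$ and $\beta_2\mapsto u_1u_2$ in $\F_2[u_1,u_2]$. These are algebraically independent, so $C=0$.
\end{proof}

\section{The integral Chow rings for $g$ odd}\label{sec:odd}

\subsection{Generators and relations}

The stack $\cD_{2a,2b}$ is open in a product of projective bundles over $B\PGL_2$. Its Chow ring is therefore generated by $c_2,c_3,x,y$, and (R0) holds.

\begin{proposition}\label{prop:relations}
The classes \textup{(R1)--(R6)} vanish in $\CH^*(\cD_{2a,2b})$ for all $a,b\ge1$.
\end{proposition}

\begin{proof}
The two universal divisors are cut out by sections of $T^a\otimes\cO_{\PP(W_a)}(1)$ and $T^b\otimes\cO_{\PP(W_b)}(1)$. By Lemma~\ref{lem:free}, we may apply Lemma~\ref{lem:five} to each of
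\[
(a,x;\,b,y),\qquad (a,x;\,a-1,x),\qquad (b,y;\,b-1,y).
\]
The three instances of $r_1$ are (R1), and those of $r_2$ are (R2). In the first instance,
\[
\text{(R3)}=r_3,\qquad \text{(R4)}=r_4+c_2r_1-\bigl((b-1)x+(a-1)y\bigr)r_2,\qquad \text{(R6)}=r_5-c_2r_3 .
\]
In the second, put $m=a(a-1)$. Then $r_2=2x^2-2mc_2$ and $r_5=x^4+(2m+1)c_2x^2+c_3x+m^2c_2^2$, so $r_5-mc_2r_2$ is the first class in (R5). The third instance gives the other one.
\end{proof}

\subsection{End of the computation}

\begin{proof}[Proof of Theorem \ref{thm:D}]
Let $R$ be the quotient of $\Z[c_2,c_3,x,y]$ by (R0)--(R4) if $ab$ is odd, and by (R0)--(R5) otherwise. By Proposition~\ref{prop:relations}, it suffices to show that the graded surjection $R\to\CH^*(\cD_{2a,2b})$ is injective. Let $\rho$ be a homogeneous element of its kernel. Then $\rho$ restricts to zero at all the points of Lemmas \ref{lem:cyclic} and~\ref{lem:klein}. We show first that $\rho\in2R$, and then that $\rho=0$ in $R_{(p)}=R\otimes\Z_{(p)}$ for every prime $p$. We may exchange $(a,x)$ with $(b,y)$ at any time.

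\medskip
\emph{Step 1: $\rho\in2R$.} If $ab$ is odd, then (R3) and (R4) say that
\[
c_2=x^2+xy+y^2,\qquad c_3=xy(x+y)\qquad\text{in }R/2R .
\]
So modulo $2$, the element $\rho$ is a polynomial in $x$ and $y$. Lemma~\ref{lem:klein}(i) with $J=\{1\}$ and $J'=\{2\}$ sends $x,y$ to the independent variables $u_1,u_2$. Hence this polynomial is zero.

Otherwise we may assume that $b$ is even, and $a,b>1$ by hypothesis. Put $z=x+ay$. The polynomial $w^4+c_2w^2+c_3w$ is additive in $w$ modulo $2$, so (R3) and (R5) give
\[
zy=0,\qquad z^4=c_2z^2+c_3z,\qquad y^4=c_2y^2+c_3y\qquad\text{in }R/2R .
\]
Thus, modulo $2$,
\[
\rho=s_0+(s_1z+s_2z^2+s_3z^3)+(s_4y+s_5y^2+s_6y^3),\qquad s_i\in\F_2[c_2,c_3].
\]
Apply Lemma~\ref{lem:klein}(i) to the following three pairs $(J,J')$.
\[
\begin{array}{c|c|c}
a\text{ even}&a\text{ odd}&\text{image of }(z,y)\\ \hline
(\varnothing,\varnothing)&(\{1,2,3\},\varnothing)&(0,0)\\
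(\{2,3\},\varnothing)&(\{1\},\varnothing)&(u_1,0)\\
(\varnothing,\{2,3\})&(\{1\},\{2,3\})&(0,u_1)
\end{array}
\]
By Lemma~\ref{lem:klein}(ii), the first row gives $s_0=0$, the second gives $s_1=s_2=s_3=0$, and the third gives $s_4=s_5=s_6=0$.

\medskip
\emph{Step 2: primes $p$ not dividing $(2a-1)(2b-1)$, including $p=2$.} In $R_{(p)}$ we have $2x=2y=2c_3=0$ by (R0) and (R1). By Step~1, $\rho=\lambda c_2^r$ for some $\lambda\in\Z_{(p)}$ and $r\ge0$. Let $m$ be the largest power of $p$ dividing all of $a(a-1)$, $b(b-1)$ and $ab$. Then (R2) gives $2mc_2=0$.

Each of $a$ and $b$ is congruent to $0$ or $1$ modulo $m$, and at least one of them to $0$. So Lemma~\ref{lem:cyclic} applies with $N=2m$ and $(i,j)$ one of $(0,0)$, $(2,0)$, $(0,2)$. It shows that $\lambda u^{2r}=0$ in $\Z_{(p)}[u]/(2mu)$. Either $\lambda=0$, or $r>0$ and $2m$ divides $\lambda$. In both cases $\rho=0$ in $R_{(p)}$.

\medskip
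\emph{Step 3: primes $p$ dividing $(2a-1)(2b-1)$.} Say $p$ divides $2a-1$. Then $2$, $a$ and $a-1$ are units in $\Z_{(p)}$, and (R0)--(R2) give
\[
c_3=0,\qquad y=-\frac{b}{a}\,x,\qquad c_2=\frac{x^2}{a(a-1)},\qquad (2a-1)x=b(2b-1)x=0 .
\]
So $R_{(p)}$ is a quotient of $\Z_{(p)}[x]/(Nx)$, where $N$ is the largest power of $p$ dividing both $2a-1$ and $b(2b-1)$. As $N$ divides $b$ or $2b-1$, Lemma~\ref{lem:cyclic} applies with $i=1$ and $j\in\{0,1\}$. The resulting composite
\[
\Z_{(p)}[x]/(Nx)\twoheadrightarrow R_{(p)}\longrightarrow\Z_{(p)}[u]/(Nu),\qquad x\longmapsto au,
\]
is an isomorphism. Hence the second map is injective, and $\rho=0$ in $R_{(p)}$.
\end{proof}

The proof used only that the restrictions of $\rho$ vanish, so it also shows the following.

\begin{corollary}
For $a,b$ as in Theorem~\ref{thm:D}, a class in $\CH^*(\cD_{2a,2b})$ is zero if and only if it restricts to zero on every cyclic group and every Klein four-group of automorphisms of a $k$-point.
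\end{corollary}

\begin{remark}\label{rem:misprint}
Relation (R6) differs from the one printed in \cite[\S1.2.3]{CL1} by $ab(ab-1)c_2^2$. For $a=b=3$, Lemma~\ref{lem:cyclic} with $i=j=1$ and $N=5$ sends this class to $72u^4\neq0$ in $\Z[u]/(5u)$. So the correction is necessary.
\end{remark}

\subsection{From divisors to Prym pairs}

\begin{proof}[Proof of Theorems \ref{thm:odd} and \ref{thm:odd1}]
Let $g$ be odd, $a=n$ and $b=g+1-n$. The scheme $\widetilde U$ of Proposition~\ref{prop:pres} is the complement of the zero section in the $G$-equivariant line bundle $\cO(-1,-1)\otimes\chi^{-2}$ on $U_{a,b}$, and $[U_{a,b}/G]=\cD_{2a,2b}\times B\Gm$. By \S\ref{sec:facts},
\begin{equation}\label{eq:gerbe}
\CH^*(\RH_g^n)=\CH^*(\cD_{2a,2b})[t]/(x+y+2t).
\end{equation}
Together with Theorem~\ref{thm:D}, this proves Theorem~\ref{thm:odd}.

Now let $n=1$, so that $ab=g$ is odd and only (R0)--(R4) are needed. Relations (R1) and (R2) amount to $2x=2y=2gc_2=0$. Modulo these and (R0), relation (R3) becomes $x^2+xy+y^2+gc_2=0$, and (R4) becomes $c_3=xy(x+y)$. These two make $2gc_2$ and $2c_3$ redundant, so
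\[
\CH^*(\cD_{2,2g})=\Z[c_2,x,y]/(2x,\ 2y,\ x^2+xy+y^2+gc_2).
\]
In \eqref{eq:gerbe} we eliminate $y=-x-2t$, which turns the ideal into $(2x,\ 4t,\ x^2+gc_2)$. Finally $x=-\gamma=\gamma$, because $G_0$ acts on $XY\in W_1$ by $\Gamma$.
\end{proof}

\begin{thebibliography}{MRV06}

\bibitem[AV04]{AV04} A.~Arsie and A.~Vistoli, \emph{Stacks of cyclic covers of projective spaces}, Compos. Math. \textbf{140} (2004), 647--666.

\bibitem[Bis26]{Bis26} E.~Bishop, \emph{The integral Chow rings of $\mathcal A_3$ and $\mathcal M_3$}, arXiv:2611.06014.

\bibitem[CIL24]{CIL24} A.~Cela and A.~Iribar L\'opez, \emph{The integral Chow ring of $\mathcal R_2$}, preprint, 2024.

\bibitem[CL25a]{CL1} A.~Cela and A.~Landi, \emph{The integral Chow rings of the moduli stacks of hyperelliptic Prym pairs I}, arXiv:2501.16320 (January 2025).

\bibitem[CL25b]{CL2} A.~Cela and A.~Landi, \emph{The integral Chow rings of the moduli stacks of hyperelliptic Prym pairs II}, arXiv:2507.11478.

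\bibitem[CL25c]{CL3} A.~Cela and A.~Landi, \emph{The integral Chow rings of the moduli stacks of hyperelliptic Prym pairs III}, arXiv:2509.15186.

\bibitem[DL21]{DL21} A.~Di Lorenzo, \emph{The Chow ring of the stack of hyperelliptic curves of odd genus}, Int. Math. Res. Not. IMRN (2021), no.~4, 2642--2681.

\bibitem[EF09]{EF09} D.~Edidin and D.~Fulghesu, \emph{The integral Chow ring of the stack of hyperelliptic curves of even genus}, Math. Res. Lett. \textbf{16} (2009), 27--40.

\bibitem[EG98]{EG98} D.~Edidin and W.~Graham, \emph{Equivariant intersection theory}, Invent. Math. \textbf{131} (1998), 595--634.

\bibitem[FV11]{FV11} D.~Fulghesu and F.~Viviani, \emph{The Chow ring of the stack of cyclic covers of the projective line}, Ann. Inst. Fourier \textbf{61} (2011), 2249--2275.

\bibitem[Lar21]{Lar21} E.~Larson, \emph{The integral Chow ring of $\overline M_2$}, Algebr. Geom. \textbf{8} (2021), 286--318.

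\bibitem[MRV06]{MRV06} L.~A. Molina Rojas and A.~Vistoli, \emph{On the Chow rings of classifying spaces for classical groups}, Rend. Sem. Mat. Univ. Padova \textbf{116} (2006), 271--298.

\bibitem[Mum65]{Mum65} D.~Mumford, \emph{Picard groups of moduli problems}, Arithmetical Algebraic Geometry, Harper \& Row, 1965, 33--81.

\bibitem[Mum84]{Mum84} D.~Mumford, \emph{Tata lectures on theta II}, Progr. Math. \textbf{43}, Birkh\"auser, 1984.

\bibitem[Pan98]{Pan98} R.~Pandharipande, \emph{Equivariant Chow rings of $\mathrm O(k)$, $\mathrm{SO}(2k+1)$, and $\mathrm{SO}(4)$}, J. Reine Angew. Math. \textbf{496} (1998), 131--148.

\bibitem[Qui71]{Qui71} D.~Quillen, \emph{The spectrum of an equivariant cohomology ring I, II}, Ann. of Math. \textbf{94} (1971), 549--602.

\bibitem[Ver13]{Ver13} A.~Verra, \emph{Rational parametrizations of moduli spaces of curves}, Handbook of Moduli, Vol.~III, International Press, 2013.

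\bibitem[Vis98]{Vis98} A.~Vistoli, \emph{The Chow ring of $\mathcal M_2$}, Invent. Math. \textbf{131} (1998), 635--644.

\end{thebibliography}

\end{document}
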